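\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\QED}{~{\bf Q.E.D.}}

\title{\bf\Large A short proof of the commutation relations\\
of vertex operators for $U_q(\widehat{sl}(M|N))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kojima's theorem that the bosonized level-one vertex operators of $U_q(\widehat{sl}(M|N))$, $M\neq N$, satisfy the graded Zamolodchikov-Faddeev algebra. A Leibniz rule for $q$-commutators and one telescoping sum reduce every relation to the exchange of two exponentials. The same telescoping sum yields the invertibility relations.
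\end{abstract}

\section{Introduction}

Correlation functions and form factors of solvable lattice models are built from vertex operators of quantum affine algebras \cite{FR,DFJMN}. Two properties are needed there: an $R$-matrix exchanges two vertex operators, and at special points their product is a scalar. For $U_q(\widehat{sl}(M|N))$ at level one, Kimura, Shiraishi and Uchiyama \cite{KSU} realized the vertex operators by free bosons. The two properties were obtained by Yang and Zhang \cite{YZ1,YZ2} for $N=1$ and by Kojima \cite{Kojima} for all $M\neq N$. In this paper we give a short proof of Kojima's theorems.

Two methods appear in \cite{Kojima}. The main one, which goes back to \cite{AJMP}, writes each product as a multiple integral and compares integrands after symmetrization in up to $M+N-1$ pairs of variables. It rests on seven propositions about such ``weak equalities'', with inductions on the indices and the rank. The second, used for $\widehat{sl}_n$ in \cite{Koyama} and sketched in \cite[Section 5]{Kojima}, invokes uniqueness of intertwiners between irreducible modules. It needs an identification of these modules inside the Fock spaces, which \cite{KSU,Kojima} state as a conjecture, and it does not reach the whole Fock space.

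Our proof works on the whole Fock space, treats both types of vertex operators at once, and has three steps.
\begin{enumerate}
\item The $q$-commutators $D_i$ which define the components obey a Leibniz rule, so they carry one commutation relation to another. This produces all relations between two vertex operators of the same kind from the one between their extremal components.
\item For a vertex operator and its dual only the diagonal components remain. They are the consecutive differences of a single sequence $s_0,\dots,s_{M+N}$, and the $R$-matrix is the formula which recovers a sequence from its differences.
\item The residues of this formula are the invertibility relations.
\end{enumerate}
Symmetrization occurs only in one pair of variables, to check two Serre relations.

Several ingredients are borrowed. The description of the $R$-matrix by its two eigenvalues is Jimbo's \cite{Jimbo}, and twisted derivations of vertex operators are familiar from screening charges \cite{GS}. Proposition \ref{closure} is part of the intertwining property in \cite{KSU}; we prove it again by the usual method for Serre relations \cite{FJ,Enriquez,FJMM}. Kojima also reduces the diagonal components to an identity linear in the integration variables, and he uses the collapse of the normal ordered product in (\ref{fusion}).

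Section \ref{Sec:2} fixes the bosonization. Section \ref{Sec:3} states the theorems and lists the scalar factors of \cite{Kojima} that have to be corrected. Section \ref{Sec:4} contains the proof and Section \ref{Sec:5} some comments. The contractions are collected in Appendix \ref{App}.

\section{Preliminaries}\label{Sec:2}

Let $M,N\geq1$, $M\neq N$ and $0<|q|<1$. Fix a value of $\log q$. For $1\leq j\leq M+N$ put
\begin{gather*}
n=M+N\geq3,\qquad K=M-N,\qquad p=q^{2K},\qquad [m]_q=\frac{q^m-q^{-m}}{q-q^{-1}},\\
\nu_j=\begin{cases}+1&(j\leq M)\\-1&(j>M),\end{cases}\qquad
[j]=\frac{1+\nu_j}{2},\qquad q_j=q^{\nu_j},\qquad \mu_j=\nu_1+\dots+\nu_j,\qquad\mu_0=0.
\end{gather*}
The Cartan matrix is $C_{ij}=(\nu_i+\nu_{i+1})\delta_{ij}-\nu_i\delta_{i,j+1}-\nu_{i+1}\delta_{i+1,j}$ $(1\leq i,j<n)$. For operators of parities $[U],[W]$ we write $[U,W]_r=UW-(-1)^{[U][W]}rWU$ and $[U,W]=[U,W]_1$.

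\subsection{Bosonization of $U_q(\widehat{sl}(M|N))$}

The oscillators $a^i_m,Q_a^i$ $(1\leq i\leq M)$ and $b^j_m,c^j_m,Q_b^j,Q_c^j$ $(1\leq j\leq N)$ have the nonzero commutators
\[
[a^i_m,a^i_{-m}]=-[b^j_m,b^j_{-m}]=[c^j_m,c^j_{-m}]=\frac{[m]_q^2}{m},\qquad
[a_0^i,Q_a^i]=-[b_0^j,Q_b^j]=[c_0^j,Q_c^j]=1 .
\]
For $1\leq i<M$ and $1\leq j<N$ put
\[
h^i_m=q^{-\frac{|m|}2}a^i_m-q^{\frac{|m|}2}a^{i+1}_m,\quad
h^M_m=q^{-\frac{|m|}2}(a^M_m+b^1_m),\quad
h^{M+j}_m=q^{-\frac{|m|}2}b^{j+1}_m-q^{\frac{|m|}2}b^j_m .
\]
We also need
\begin{equation}\label{dual}
h^{*1}_m=\sum_{j=1}^{n-1}\frac{[(K-\mu_j)m]_q}{[Km]_q}h^j_m,\qquad
h^{*n-1}_m=-\sum_{j=1}^{n-1}\frac{[\mu_jm]_q}{[Km]_q}h^j_m .
\end{equation}
The zero modes and the operators $Q_h$ are given by the same combinations, with $m\to0$ in the coefficients. To each of these families, and to $c^j$, we attach the field
\[
h(w;\alpha)=Q_h+h_0\log w-\sum_{m\neq0}\frac{h_m}{[m]_q}q^{-\alpha|m|}w^{-m}.
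\]
Write $c^j(w)=c^j(w;0)$ and $\partial f(w)=\frac{f(qw)-f(w/q)}{(q-q^{-1})w}$. For $1\leq i<M$ and $1\leq j<N$ the currents are
\begin{align*}
X^{\pm,i}(w)&=\pm\no{e^{\pm h^i(w;\pm\frac12)}}\,e^{\pm\pi\sqrt{-1}a_0^i},\\
X^{+,M}(w)&=\no{e^{h^M(w;\frac12)+c^1(w)}}\,e^{-\pi\sqrt{-1}(a_0^1+\dots+a_0^{M-1})},\\
X^{-,M}(w)&=\no{e^{-h^M(w;-\frac12)}\partial e^{-c^1(w)}}\,e^{\pi\sqrt{-1}(a_0^1+\dots+a_0^{M-1})},\\
X^{+,M+j}(w)&=\no{e^{h^{M+j}(w;\frac12)+c^{j+1}(w)}\partial e^{-c^j(w)}},\\
X^{-,M+j}(w)&=-\no{e^{-h^{M+j}(w;-\frac12)+c^j(w)}\partial e^{-c^{j+1}(w)}}.
\end{align*}
Only $X^{\pm,M}$ are odd. Let ${\cal F}$ be the direct sum of all Fock representations on which the currents contain only integral powers of $w$. It contains the spaces used in \cite{KSU,Kojima}. Let $e_i$ and $f_i$ be the constant terms of $wX^{+,i}(w)$ and $wX^{-,i}(w)$, and let $h_i=h^i_0$.

\begin{thm}{\rm\cite[Proposition 2.1]{KSU}}~
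The currents define a level-one action of the Drinfeld generators of $U_q(\widehat{sl}(M|N))$. In particular
\begin{equation}\label{ef}
[h_i,e_j]=C_{ij}e_j,\qquad[h_i,f_j]=-C_{ij}f_j,\qquad[e_i,f_j]=\delta_{ij}[h_i]_q .
\end{equation}
\end{thm}
The relations (\ref{ef}) are the only result that we quote.

\subsection{Bosonization of vertex operators}\label{Sec:2.2}

Put $\Delta=\frac{K-1}{2K}$ and $\Gamma=\prod_{k=1}^Me^{\pi\sqrt{-1}(k-1)a_0^k/K}$. The {\it extremal} components of the vertex operators \cite{KSU,Kojima} are
\begin{align*}
\Phi_1^*(z)&=w^\Delta\,\no{e^{h^{*1}(w;-\frac12)}}\,\Gamma,\qquad
\Psi_1(z)=w^\Delta\,\no{e^{-h^{*1}(w;\frac12)}}\,\Gamma^{-1}&&(w=qz),\\
\Phi_n(z)&=w^\Delta\,\no{e^{-h^{*n-1}(w;-\frac12)+c^N(w)}}\,\Gamma^{-1}&&(w=q^{1+K}z),\\
\Psi_n^*(z)&=w^\Delta\,\no{e^{h^{*n-1}(w;\frac12)}\partial e^{-c^N(w)}}\,\Gamma&&(w=q^{1-K}z).
\end{align*}
The $j$-th components have parity $[j]$ and are determined by
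\begin{equation}\label{rec}
\begin{aligned}
-\nu_jq_j\Phi^*_{j+1}(z)&=[\Phi_j^*(z),f_j]_{q_j},&\qquad
\nu_j\Phi_j(z)&=[\Phi_{j+1}(z),f_j]_{q_{j+1}},\\
\Psi_{j+1}(z)&=[\Psi_j(z),e_j]_{q_j},&
-\nu_j\nu_{j+1}q_j^{-1}\Psi_j^*(z)&=[\Psi^*_{j+1}(z),e_j]_{q_{j+1}}.
\end{aligned}
\end{equation}
The operators $\Phi,\Phi^*$ are of type I and $\Psi,\Psi^*$ are of type II.

A matrix element of a product $U(z_1)W(z_2)$ between homogeneous vectors of ${\cal F}$ is a monomial times a Laurent series in $z_2/z_1$. As usual, a commutation relation asserts that these series continue to meromorphic functions of $\log z_1,\log z_2$ which satisfy the relation. A mode of a current maps each of the finite-dimensional graded pieces of ${\cal F}$ into another one, and so does its transpose. Hence {\it a commutation relation may be multiplied on either side by modes of the currents}. In the proof, the existence of the continuations is obtained in this way along with the relations.

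\section{Commutation relations of vertex operators}\label{Sec:3}

\subsection{$R$-matrix}

Let $\theta(\cdot)$ be $1$ if its argument is true and $0$ otherwise. Put $2\rho_j=K-\mu_{j-1}-\mu_j$ and
\[
a(z)=\frac{z-q^2}{1-q^2z},\quad b(z)=\frac{q(1-z)}{1-q^2z},\quad c(z)=\frac{1-q^2}{1-q^2z},\quad
a_j(z)=\begin{cases}1&(j\leq M)\\a(z)&(j>M).\end{cases}
\]

\begin{dfn}~The nonzero entries of $\bar R_{VV}(z)$ are, for $j\neq k$,
\[
\bar R_{VV}(z)_{jj}^{jj}=-\nu_ja_j(z),\qquad\bar R_{VV}(z)_{jk}^{jk}=-b(z),\qquad
\bar R_{VV}(z)_{jk}^{kj}=(-1)^{[j][k]}z^{\theta(j>k)}c(z).
\]
With $(S^{st_1})_{ij}^{kl}=(-1)^{[i]([i]+[k])}S_{kj}^{il}$ and $q^{2\rho}={\rm diag}(q^{2\rho_j})$, set
$\bar R_{V^*V^*}(z)_{ij}^{kl}=\bar R_{VV}(z)_{kl}^{ij}$ and
\[
\bar R_{V^*V}(z)=\bigl(\bar R_{VV}(z)^{-1}\bigr)^{st_1},\qquad
\bar R_{VV^*}(z)=\bigl((q^{-2\rho}\otimes1)\bar R_{VV}(1/pz)(q^{2\rho}\otimes1)\bigr)^{st_1}.
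\]
\end{dfn}
Thus the diagonal entries of $\bar R_{V^*V}(1/\zeta)$ and $\bar R_{VV^*}(1/p\zeta)$ are those of $\bar R_{VV}(\zeta)$, and their other nonzero entries are
\begin{equation}\label{Rmixed}
\bar R_{V^*V}(1/\zeta)_{jj}^{kk}=-\nu_j\zeta^{\theta(k<j)}c(\zeta),\qquad
\bar R_{VV^*}(1/p\zeta)_{jj}^{kk}=-\nu_jq^{2\rho_j-2\rho_k}\zeta^{\theta(k>j)}c(\zeta).
\end{equation}
Let $(z;p)_\infty=\prod_{m\geq0}(1-p^mz)$. To treat both signs of $K$ together, put $\{z\}=(z;p)_\infty$ for $K>0$ and $\{z\}=1/(z/p;1/p)_\infty$ for $K<0$. In both cases
\begin{equation}\label{brace}
\{z\}=\exp\Bigl(-\sum_{m>0}\frac{z^m}{m(1-p^m)}\Bigr),\qquad\{z\}=(1-z)\{pz\}.
\end{equation}
The scalar factors are
\begin{gather*}
\kappa^{(I)}(z)=z^{1-\frac1K}\frac{\{q^2/z\}\{pz\}}{\{q^2z\}\{p/z\}},\qquad
\kappa^{(II)}(z)=-z^{\frac1K}\frac{\{pq^{-2}/z\}\{pz\}}{\{pq^{-2}z\}\{p/z\}},\\
\chi(z)=qz^{-\frac1K}\frac{\{q^{-1}z\}\{pq/z\}}{\{qz\}\{pq^{-1}/z\}}.
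\end{gather*}
For $i=I,II$ the matrices $R^{(i)}_{VV}(z)$, $R^{(i)}_{V^*V^*}(z)$, $R^{(i)}_{V^*V}(z)$, $R^{(i)}_{VV^*}(z)$ are the corresponding $\bar R(z)$ divided by $\kappa^{(i)}(z)$, $\kappa^{(i)}(z)$, $\kappa^{(i)}(1/z)$, $\kappa^{(i)}(1/pz)$, respectively.

\subsection{The graded Zamolodchikov-Faddeev algebra}

\begin{thm}\label{Theorem1}{\rm\cite{Kojima}}~Let $z=z_1/z_2$. The following relations hold on ${\cal F}$, with sums over $1\leq k_1,k_2\leq n$. For type I,
\begin{align}
\Phi_{j_2}(z_2)\Phi_{j_1}(z_1)&=\sum R^{(I)}_{VV}(z)_{j_1j_2}^{k_1k_2}\,\Phi_{k_1}(z_1)\Phi_{k_2}(z_2)(-1)^{[k_1][k_2]},\label{c1}\\
\Phi^*_{j_2}(z_2)\Phi^*_{j_1}(z_1)&=\sum R^{(I)}_{V^*V^*}(z)_{j_1j_2}^{k_1k_2}\,\Phi^*_{k_1}(z_1)\Phi^*_{k_2}(z_2)(-1)^{[k_1][k_2]},\label{c2}\\
\Phi_{j_2}(z_2)\Phi^*_{j_1}(z_1)&=\sum R^{(I)}_{V^*V}(z)_{j_1j_2}^{k_1k_2}\,\Phi^*_{k_1}(z_1)\Phi_{k_2}(z_2)(-1)^{[k_1][k_2]}.\label{c3}
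\end{align}
For type II,
\begin{align}
\Psi_{j_1}(z_1)\Psi_{j_2}(z_2)&=\sum R^{(II)}_{VV}(z)_{j_1j_2}^{k_1k_2}\,\Psi_{k_2}(z_2)\Psi_{k_1}(z_1)(-1)^{[k_1][k_2]},\label{c4}\\
\Psi^*_{j_1}(z_1)\Psi^*_{j_2}(z_2)&=\sum R^{(II)}_{V^*V^*}(z)_{j_1j_2}^{k_1k_2}\,\Psi^*_{k_2}(z_2)\Psi^*_{k_1}(z_1)(-1)^{[k_1][k_2]},\label{c5}\\
\Psi_{j_1}(z_1)\Psi^*_{j_2}(z_2)&=\sum R^{(II)}_{VV^*}(z)_{j_1j_2}^{k_1k_2}\,\Psi^*_{k_2}(z_2)\Psi_{k_1}(z_1)(-1)^{[k_1][k_2]}.\label{c6}
\end{align}
Between the two types,
\begin{equation}\label{c7}
\begin{aligned}
\Psi_j(z_1)\Phi_k(z_2)&=(-1)^{[j][k]}\chi(z)\,\Phi_k(z_2)\Psi_j(z_1),\\
\Psi^*_j(z_1)\Phi^*_k(z_2)&=(-1)^{[j][k]}\chi(z)\,\Phi^*_k(z_2)\Psi^*_j(z_1),\\
\Psi_j(z_1)\Phi^*_k(z_2)&=(-1)^{[j][k]}\chi(1/z)\,\Phi^*_k(z_2)\Psi_j(z_1),\\
\Psi^*_j(z_1)\Phi_k(z_2)&=(-1)^{[j][k]}\chi(p/z)\,\Phi_k(z_2)\Psi^*_j(z_1).
\end{aligned}
\end{equation}
\end{thm}

\begin{thm}\label{Theorem2}{\rm\cite{Kojima}}~Let $\omega=e^{\pi\sqrt{-1}M(M-1)/2K^2}$ and $1\leq j,k\leq n$. For $M>N$, with $g=-\omega^{-1}q^{\frac{K-1}2}(q^2;p)_\infty/(p;p)_\infty$,
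\begin{align*}
\Phi_j(z)\Phi_k^*(z)&=(-1)^{[j]}g^{-1}\delta_{jk},&\sum_l(-1)^{[l]}\Phi_l^*(z)\Phi_l(z)&=g^{-1},\\
\Phi_j^*(pz)\Phi_k(z)&=-q^{2\rho_j}g^{-1}\delta_{jk},&\sum_lq^{-2\rho_l}\Phi_l(z)\Phi_l^*(pz)&=-g^{-1}.
\end{align*}
For $N>M+1$, with $g^*=-\omega^{-1}q^{-\frac{3K+1}2}(q^{-2};p^{-1})_\infty/(p^{-1};p^{-1})_\infty$,
\begin{align*}
\Psi_j^*(z)\Psi_k(z)&=(g^*)^{-1}\delta_{jk},&\sum_l\Psi_l(z)\Psi_l^*(z)&=(g^*)^{-1},\\
\Psi_j(z/p)\Psi_k^*(z)&=\nu_jq^{2\rho_j}(g^*)^{-1}\delta_{jk},&\sum_l\nu_lq^{-2\rho_l}\Psi_l^*(z)\Psi_l(z/p)&=(g^*)^{-1}.
\end{align*}
\end{thm}

\noindent{\bf Remark.}~These statements differ from the arXiv text of \cite{Kojima} in the following points.
\begin{enumerate}
\item The factor printed there for (\ref{c1}) is $-\kappa^{(I)}(z)$ if $M>N$ and $-z\kappa^{(I)}(z)$ if $N>M$. The component $j_1=j_2=n$, computed from the appendix of \cite{Kojima} or from (\ref{ex1}), forces $\kappa^{(I)}(z)$.
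\item The last line of (\ref{c7}) is stated there with $p^{-1}$, while the proof there has $p$.
\item For $\bar R_{VV^*}$ we follow the definition in \cite{Kojima}. The expanded formula printed after it has $\nu_k$ in place of the $\nu_j$ of (\ref{Rmixed}).
\item In Theorem \ref{Theorem2} we obtain $-1$ in place of each of the printed factors $e^{-\pi\sqrt{-1}/K}$ and $(-1)^{M+N}$. After this change the printed type-II formulas are those for $\nu_j\Psi_j^*$. The restrictions $j\geq k$ and $j\leq k$ made there are unnecessary.
\item For $N=M+1$ the constant $g^*$ is zero, also in \cite{Kojima}, and the diagonal type-II products have a pole (Section \ref{Sec:4.5}). Theorem \ref{Theorem1} does include this case.
\end{enumerate}

\section{Proof of Theorems \ref{Theorem1} and \ref{Theorem2}}\label{Sec:4}

For each type we arrange the two extremal components and the currents in a chain $Y_0,Y_1,\dots,Y_n$:
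\[
\begin{array}{c|ccccc}
&\sigma&Y_0(qz)&Y_i(w)\ \ (0<i<n)&Y_n(q^{1+\sigma K}z)&x_i\\\hline
\text{type I}&+1&\Phi_1^*(z)&wX^{-,i}(w)&\Phi_n(z)&f_i\\
\text{type II}&-1&\Psi_1(z)&wX^{+,i}(w)&\Psi_n^*(z)&e_i
\end{array}
\]
Thus $x_i$ is the constant term of $Y_i(w)$, and only $Y_0$ and $Y_M$ are odd. Put $t=q^\sigma$, $t_j=q_j^\sigma$, and $\bar w=w^\sigma$ for a variable $w$. By Appendix \ref{App}, distinct members of the chain which are not neighbours commute in the graded sense, except for the pair $Y_0,Y_n$. If $Y,Y'$ are the neighbours $Y_{j-1},Y_j$ in either order, then
\begin{equation}\label{edge}
(\bar u-q_j\bar w)\,Y(u)Y'(w)=(-1)^{[Y][Y']}(q_j\bar u-\bar w)\,Y'(w)Y(u).
\end{equation}
Both sides are free of poles, so this is an identity of formal series.

\subsection{Leibniz rule}

For a homogeneous operator $U$ with $[h_i,U]=mU$ define
\[
D_iU=[U,x_i]_{q^{\sigma m}}=Ux_i-\epsilon_i(U)x_iU,\qquad\epsilon_i(U)=(-1)^{[U][x_i]}q^{\sigma m}.
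\]
Since $\epsilon_i$ is multiplicative,
\begin{equation}\label{Leibniz}
D_i(UW)=U\,(D_iW)+\epsilon_i(W)\,(D_iU)\,W.
\end{equation}
Set $A_1=Y_0$, $A_{j+1}=D_jA_j$ and $B_n=Y_n$, $B_j=D_jB_{j+1}$. Their weights and parities give
\[
\epsilon_i(A_j)=\epsilon_i(B_j)^{-1}=\nu_i\nu_{i+1},\quad\nu_i\nu_{i+1}q_i,\quad q_{i+1}^{-1},\quad1
\qquad\text{for}\quad j<i,\quad j=i,\quad j=i+1,\quad j>i+1 .
\]
So by (\ref{rec}), $A_j,B_j$ are constant multiples of $\Phi_j^*,\Phi_j$ in type I and of $\Psi_j,\Psi_j^*$ in type II. To compute every $D_iA_j$ and $D_iB_j$ we need the Serre relations, including those at the ends of the chain.

\begin{prop}\label{Serre}~Let $0<i<n$ and $x=x_i$. Let $y=y(u)$, $y'=y'(v)$ be $Y_{i-1},Y_{i+1}$ in either order, and let $r,r'$ be $q_i,q_{i+1}$ in the same order. Then
\[
D_i[y,x]_r=0,\qquad D_i[[y,x]_r,y']_{r'}=0 .
\]
\end{prop}
{\it Proof.}~For $i\neq M$ we have $r=r'$, and the first identity reads $yx^2-[2]_qxyx+x^2y=0$. It implies the second. Indeed, put $P=yy'=\pm y'y$. The first identity for $y$ and for $y'$ gives $[2]_q[yxy',x]=\pm[2]_q[y'xy,x]=[P,x^2]$. Hence $x$ commutes with
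\[
[[y,x]_r,y']_r=yxy'-r(xP+Px)\pm r^2y'xy .
\]
For $i=M$ we have $x^2=0$ by (\ref{same}), which gives the first identity. It is therefore enough to show that the symmetrization in $w_1,w_2$ of the following expression vanishes:
\begin{align*}
&yY_i(w_1)Y_i(w_2)-[2]_qY_i(w_1)yY_i(w_2)+Y_i(w_1)Y_i(w_2)y&&(i\neq M),\\
&[[[y,Y_M(w_1)]_r,y']_{1/r},Y_M(w_2)]&&(i=M).
\end{align*}

First regard the contractions as rational functions, and put $s=r^\sigma$. By (\ref{edge}), the pair $y(u),Y_i(w)$ contributes $1/(u-sw)$ or $1/(su-w)$ according to its order, apart from the sign of the grading and a common factor. Bring all terms to a common denominator, which is symmetric in $w_1,w_2$. For $i\neq M$ the numerator is
\[
(su-w_1)(su-w_2)-[2]_q(u-sw_1)(su-w_2)+(u-sw_1)(u-sw_2)=(s-s^{-1})\,u\,(s^2w_1-w_2),
\]
and $(s^2w_1-w_2)Y_i(w_1)Y_i(w_2)$ is antisymmetric by (\ref{same}). For $i=M$ the three brackets give the numerators
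\[
(s-r)u+(rs-1)w_1,\qquad(1-r^{-1}s^{-1})v+(r^{-1}-s^{-1})w_1,\qquad(s-s^{-1})(v-u)w_2 .
\]
As $r=s^{\pm1}$, their product is $w_1w_2$ times a function of $u,v$, while $Y_M(w_1)Y_M(w_2)$ is antisymmetric. So the symmetrization vanishes at the level of rational functions.

It remains to pass to formal series. Split each $q$-difference into its two exponentials and consider the scalar series multiplying one normal ordered product. Up to a constant, its coefficients are Laurent polynomials in $t$, so we may assume $|t|<1$. It vanishes as soon as all contractions in it converge on a common torus. Take $|w_1|=|w_2|=1$, where (\ref{same}) converges in both orders. The radii of $u$ and $v$ can be chosen independently; consider $u$, which is linked to $w_1,w_2$ by (\ref{nb1}) or (\ref{nb2}).

In case (\ref{nb1}) take $|u|=1$. In case (\ref{nb2}) only one of the two orders has a pole, so each $w_l$ requires only that $|u|$ be large, or only that it be small. The two requirements can differ only if the $q$-difference belongs to $Y_i$, so that the poles are at $u=\hat w_1$ and $u=\hat w_2$. But then every term contains, by (\ref{same}), the factor
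\[
\hat w_1-\hat w_2=(\hat w_1-u)-(\hat w_2-u).
\]
Split the series accordingly. Each part is still zero as a rational function and has lost one of the two poles, so it converges on a torus and vanishes.\QED

\begin{prop}\label{closure}~We have $D_iA_j=\delta_{ij}A_{i+1}$ and $D_iB_j=\delta_{i+1,j}B_i$.
\end{prop}
{\it Proof.}~By (\ref{Leibniz}) the kernel of $D_i$ is closed under products. It contains the modes of $Y_k$ for $|k-i|\geq2$, hence $A_j$ for $j<i$. It contains $A_{i+1}$ and $A_{i+2}$ by Proposition \ref{Serre}. This is immediate for $i=1$, and for $i\geq2$ we use $[A_{i-1},x_i]=[A_{i-1},x_{i+1}]=0$ to write
\[
A_{i+1}=[A_{i-1},[x_{i-1},x_i]_{q_i}]_{q_{i-1}},\qquad
A_{i+2}=[A_{i-1},[[x_{i-1},x_i]_{q_i},x_{i+1}]_{q_{i+1}}]_{q_{i-1}}.
\]
The later $A_j$ are polynomials in $A_{i+2},x_{i+2},x_{i+3},\dots$. For $B_j$ read the chain from its other end.\QED

\subsection{Proof of (\ref{c1}), (\ref{c2}), (\ref{c4}) and (\ref{c5})}

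In this subsection the left factor of a product has argument $u$, the right factor has argument $v$, and $z=\bar u/\bar v$. We say that $P$ {\it has factor} $\lambda$ if $\kappa(z)P(v,u)=\lambda P(u,v)$, where $\kappa$ is $\kappa^{(I)}$ or $\kappa^{(II)}$ according to the type. By Section \ref{Sec:2.2}, multiplication by modes of currents preserves this property. In particular so does $D_i$. For $j<k$ put
\[
A_{jk}^\tau=A_jA_k+\nu_k\tau A_kA_j,\qquad B_{jk}^\tau=B_kB_j+\nu_k\tau B_jB_k .
\]
For $(P_1,P_2)=(A_jA_k,\nu_kA_kA_j)$ or $(B_kB_j,\nu_kB_jB_k)$, the relations to be proved say
\[
\kappa P_1(v,u)=cP_1+bP_2,\qquad\kappa P_2(v,u)=bP_1+zcP_2 .
\]
We have $c+qb=1$, $b+qzc=q$ and $c-b/q=zc-qb=a$. So the four relations amount to the following statement.

\begin{prop}~The operators $A^\tau_{jk}$ and $B^\tau_{jk}$ have factor $1$ for $\tau=q$ and factor $a(z)$ for $\tau=-q^{-1}$. The operators $A_jA_j$ and $B_jB_j$ have factor $a_j(z)$.
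\end{prop}
{\it Proof.}~For $A_1A_1$ and $B_nB_n$ this is (\ref{ex1}). Let $(y,i,r,\varsigma)$ be $(Y_0,1,q,\nu_2)$ or $(Y_n,n-1,q^{-1},1)$. Put $x=x_i$, $P=y(u)y(v)$ and $y^+=D_iy=yx-\varsigma rxy$. Let $x'$ be the constant term of $\bar wY_i(w)$. The constant term of (\ref{edge}) in $w$ is
\[
\bar u\,y^+(u)=r\,y(u)x'-\varsigma\,x'y(u).
\]
Therefore
\begin{align*}
Px-r^2xP&=yy^++\varsigma r\,y^+y,\\
r^2Px'-x'P&=r\bar v\,yy^++\varsigma\bar u\,y^+y .
\end{align*}
Both lines have the same factor as $P$. So does $r+r^{-1}$ times the second line minus $\bar u+\bar v$ times the first, which is
\[
(r^2\bar v-\bar u)\,(yy^+-\varsigma r^{-1}y^+y).
\]
Hence the factor of $yy^+-\varsigma r^{-1}y^+y$ is that of $P$ multiplied by $(z-r^2)/(1-r^2z)$. This equals $a(z)^{\pm1}$ for $r=q^{\pm1}$, which settles $A_{12}^\tau$ and $B_{n-1,n}^\tau$ for both values of $\tau$.

The rest follows by applying the $D_i$. By (\ref{Leibniz}) and Proposition \ref{closure},
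\begin{align*}
D_kA_{jk}^\tau&=A_{j,k+1}^\tau,&D_{j-1}B_{jk}^\tau&=B_{j-1,k}^\tau,\\
D_jA_{jk}^\tau&=A_{j+1,k}^\tau,&D_{k-1}B_{jk}^\tau&=\nu_{k-1}\nu_kB_{j,k-1}^\tau\qquad(k>j+1),\\
D_{j-1}A_{j-1,j}^\tau&=(q_j^{-1}+\nu_j\tau)A_jA_j,&D_jB_{j,j+1}^\tau&=\nu_j\nu_{j+1}(q_j^{-1}+\nu_j\tau)B_jB_j .
\end{align*}
The first two lines reach all pairs $j<k$. In the last line take $\tau=\nu_jq_j$. Its factor is $a_j(z)$, and $q_j^{-1}+\nu_j\tau=[2]_q\neq0$.\QED

\subsection{Proof of (\ref{c3}) and (\ref{c6})}\label{Sec:4.3}

Now $A_j=A_j(w_0)$ and $B_k=B_k(w_n)$, with $w_0=qz_1$ and $w_n=q^{1+\sigma K}z_2$. Let $\phi$ and $\phi'$ be the contractions of $Y_0(w_0)Y_n(w_n)$ and $Y_n(w_n)Y_0(w_0)$. Put
\[
\xi=q^{-K}\bar w_n/\bar w_0=(z_2/z_1)^\sigma,\qquad\eta=1/(p\xi).
\]
The contractions (\ref{ext1}) give
\begin{equation}\label{ratio}
\phi'/\phi=-b(\xi)/\kappa^{(I)}(\xi)\quad\text{(type I)},\qquad
\phi/\phi'=-b(\eta)/\kappa^{(II)}(\eta)\quad\text{(type II)}.
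\end{equation}
We compute with formal series. If a Laurent series in $w_n/w_0$ equals a Laurent series in $w_0/w_n$, both are Laurent polynomials. This will provide the analytic continuations.

\medskip\noindent{\it Off-diagonal components.}~By (\ref{ratio}) we must show that
\begin{equation}\label{off}
Z_{jk}:=A_jB_k/\phi-(-1)^{[j][k]}B_kA_j/\phi'=0\qquad(j\neq k).
\end{equation}
For $j<k$ this is clear, because none of $Y_0,\dots,Y_{j-1}$ is a neighbour of any of $Y_k,\dots,Y_n$. Next,
\[
D_i(A_iB_{i+1})=A_iB_i+q_{i+1}A_{i+1}B_{i+1},\qquad
D_i(B_{i+1}A_i)=B_{i+1}A_{i+1}+\nu_i\nu_{i+1}q_iB_iA_i ,
\]
and one more application of (\ref{Leibniz}) gives
\[
D_{i-1}D_iZ_{i,i+1}=Z_{i,i-1},\qquad D_{i+1}D_iZ_{i,i+1}=\nu_{i+1}\nu_{i+2}Z_{i+2,i+1}.
\]
As $n\geq3$, all $Z_{k+1,k}$ vanish. Finally $D_jZ_{jk}=\nu_j\nu_{j+1}Z_{j+1,k}$ for $j>k$. This proves (\ref{off}).

\medskip\noindent{\it Diagonal components.}~In $A_jB_j$ and $B_jA_j$ each member of the chain occurs exactly once. The matrix elements of
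\[
F=\phi^{-1}\prod_{j=1}^n(1-t_jw_j/w_{j-1})\cdot Y_0(w_0)Y_1(w_1)\cdots Y_n(w_n)
\]
are Laurent polynomials, up to fixed powers of $w_0,w_n$. The product of the $Y_j(w_j)$ in any order equals $F$ times the sign of the grading, times $\phi$ or $\phi'$, times one of the series
\[
L_j=\sum_{k\geq0}(t_jw_j/w_{j-1})^k,\qquad L_j'=-t_j^{-1}\sum_{k\geq1}(t_jw_{j-1}/w_j)^k
\]
for each $j$. Here $L_j$ occurs if $Y_{j-1}$ stands to the left of $Y_j$, and $L_j'$ otherwise. With $\CT$ the constant term in $w_1,\dots,w_{n-1}$, we get
\begin{equation}\label{CT}
\begin{aligned}
A_jB_j&=\phi\,\CT\Bigl[F\prod_{i<j}(L_i-q_iL_i')\cdot L_j\cdot\prod_{i>j}(L_i'-q_iL_i)\Bigr],\\
B_jA_j&=-\nu_j\phi'\,\CT\Bigl[F\prod_{i<j}(L_i-q_iL_i')\cdot L'_j\cdot\prod_{i>j}(L_i'-q_iL_i)\Bigr].
\end{aligned}
\end{equation}
Since $(\bar w_{i-1}-q_i\bar w_i)L_i=(q_i\bar w_{i-1}-\bar w_i)L_i'$, there is a series $S_i$ with
\[
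L_i-q_iL_i'=\bar w_iS_i,\qquad L_i'-q_iL_i=-\bar w_{i-1}S_i .
\]
Then $(1-q_i^2)L_i=(\bar w_i-q_i\bar w_{i-1})S_i$ and $(1-q_i^2)L_i'=(q_i\bar w_i-\bar w_{i-1})S_i$. So everything in (\ref{CT}) is expressed by the sequence
\[
s_j=\frac{q^{-\mu_j}}{q-q^{-1}}\CT\bigl[\bar w_j\cdot\bar w_1\cdots\bar w_{n-1}\,S_1\cdots S_n\,F\bigr]\quad(0\leq j\leq n),
\qquad s_n=\xi s_0 .
\]
Namely, with $d_j=s_{j-1}-s_j$ and $d_j'=q_js_j-q_j^{-1}s_{j-1}$,
\[
A_jB_j=(-1)^{n-j}q^{\mu_{j-1}}\nu_j\,\phi\,d_j,\qquad B_jA_j=(-1)^{n-j}q^{\mu_{j-1}}\phi'd_j' .
\]
By (\ref{rec}), passing from $A_j,B_j$ to the vertex operators multiplies these products by
\begin{equation}\label{norm}
(-1)^{N+j}q^{-\mu_{j-1}}\quad\text{(type I)},\qquad-(-1)^{n-j}\nu_jq^{K+1-\mu_{j-1}}\quad\text{(type II)}.
\end{equation}
After rescaling all $s_j$ by one constant we thus have
\begin{equation}\label{diag}
\Phi_j^*\Phi_j=\nu_j\phi\,d_j,\quad\Phi_j\Phi_j^*=\phi'd_j';\qquad\qquad
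\Psi_j\Psi_j^*=\phi\,d_j,\quad\Psi_j^*\Psi_j=\nu_j\phi'd_j' .
\end{equation}

Now $d_k$ is a difference of consecutive terms of $(s_j)$, and $q^{-2\rho_k}d_k'$ is a difference of consecutive terms of $(q^{2\mu_j-K}s_j)$. Since $s_n=\xi s_0$, telescoping gives
\[
(1-\xi)s_j=\sum_k\xi^{\theta(k\leq j)}d_k,\qquad
(1-\eta)q^{2\mu_j-K}s_j=\sum_k\eta^{\theta(k>j)}q^{-2\rho_k}d_k' .
\]
Insert the first formula in the definition of $d_j'$, and the second in that of $d_j$:
\begin{align}
(1-\xi)\,d_j'&=(q_j\xi-q_j^{-1})\,d_j+(q_j-q_j^{-1})\sum_{k\neq j}\xi^{\theta(k<j)}d_k,\label{E1}\\
(1-\eta)\,d_j&=(q_j\eta-q_j^{-1})\,d'_j+(q_j-q_j^{-1})\sum_{k\neq j}\eta^{\theta(k>j)}q^{2\rho_j-2\rho_k}d'_k.\label{E2}
\end{align}
The series $d_k$ and $d_k'$ run in opposite directions, so both sides are Laurent polynomials. Hence the matrix elements of $d'_j$ and $d_j$ are rational up to a monomial, with at most a simple pole at $\xi=1$ and $\eta=1$, respectively. Multiplied by $-q/(1-q^2\xi)$, equation (\ref{E1}) becomes
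\[
-b(\xi)\,d_j'=\nu_j\Bigl(a_j(\xi)\,d_j+c(\xi)\sum_{k\neq j}\xi^{\theta(k<j)}d_k\Bigr).
\]
By (\ref{Rmixed}), (\ref{ratio}) and (\ref{diag}), this is (\ref{c3}) for $j_1=j_2=j$. Likewise (\ref{E2}), multiplied by $-q/(1-q^2\eta)$, is (\ref{c6}) for $j_1=j_2=j$.\QED

\subsection{Proof of (\ref{c7})}

Fix a line of (\ref{c7}) and call its scalar function $\lambda$. Let $W$ be a component of its type-II operator, and let $U$ be a homogeneous element of the span ${\cal U}$ of the components of its type-I operator. Put $\langle W,U\rangle=WU-(-1)^{[W][U]}\lambda UW$. Here $D_j$ and $\epsilon_j$ refer to type I.

We first claim that $[e_i,U]=U'q^{h_i}$ with $U'\in{\cal U}$. For the extremal component, $U'=0$ by (\ref{cross}). If the claim holds for $U$, and $[h_i,U]=mU$, then (\ref{ef}) gives
\[
[e_i,D_jU]=\bigl(q^{-C_{ij}}D_jU'-\delta_{ij}\epsilon_i(U)[m]_qU\bigr)q^{h_i}.
\]
So it holds for $D_jU$, by Proposition \ref{closure}.

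If $W$ and $U$ are extremal, then $\langle W,U\rangle=0$ by (\ref{ext2}). An extremal $W$ commutes with every $f_j$ in the graded sense, by (\ref{cross}), so $\langle W,{\cal U}\rangle=0$. Finally, if $\langle W,{\cal U}\rangle=0$ and $[h_i,W]=mW$, then
\[
\bigl\langle[W,e_i]_{q^{-m}},U\bigr\rangle
=W[e_i,U]-(-1)^{[W]([U]+[e_i])}q^{-m}\lambda\,[e_i,U]W
=\langle W,U'\rangle q^{h_i}=0 .
\]
By (\ref{rec}) this reaches every component $W$. Theorem \ref{Theorem1} is proved.\QED

\subsection{Proof of Theorem \ref{Theorem2}}\label{Sec:4.5}

We keep the notation of Section \ref{Sec:4.3} and assume $\sigma K>0$, $K\neq-1$. Put $T=t^K$ and $\gamma=(T^2;T^2)_\infty/(t^2;T^2)_\infty$. Then $\eta^{-\sigma}=Tw_n/w_0$ and $\xi^{-\sigma}=Tw_0/w_n$, and (\ref{ext1}) reads
\begin{equation}\label{phi}
\phi=\omega w_0^{1/K}\frac{(\eta^{-\sigma};T^2)_\infty}{(t^2\eta^{-\sigma};T^2)_\infty},\qquad
\phi'=\omega w_n^{1/K}\frac{(\xi^{-\sigma};T^2)_\infty}{(t^2\xi^{-\sigma};T^2)_\infty}.
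\end{equation}
So $\phi'$ vanishes at $\xi=1$ and $\phi$ vanishes at $\eta=1$. The two terms of (\ref{off}) are Laurent polynomials, and the relations with $j\neq k$ follow.

More precisely, $\phi'/(1-\xi)=\phi/(q-q^{-1})$ at $\xi=1$, and $\phi/(1-\eta)=\phi'/(q-q^{-1})$ at $\eta=1$. Therefore (\ref{E1}) and (\ref{E2}) specialize to
\[
\phi'd_j'=\nu_j\sum_k\phi\,d_k\quad(\xi=1),\qquad
\phi\,d_j=\nu_jq^{2\rho_j}\sum_kq^{-2\rho_k}\phi'd_k'\quad(\eta=1).
\]
By (\ref{diag}), all remaining relations follow from those with $j=k=n$.

Expand the products in (\ref{CT}) for $j=n$. The constant term forces the exponents of the $n$ ratios $w_i/w_{i-1}$ to agree up to bounded shifts. So a term containing both some $L_i$ and some $L'_k$ is a Laurent polynomial. The two remaining terms are geometric series, with polar parts
\[
\CT[FL_1\cdots L_n]\sim\frac{F_-}{1-Tw_n/w_0},\qquad
\CT[FL'_1\cdots L'_n]\sim\frac{(-1)^nT^{-1}F_+}{1-Tw_0/w_n},
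\]
where $F_\pm$ is the value of $F$ at $w_j=t^{\pm\mu_j}w_0$. Their coefficients in $A_nB_n/\phi$ and $B_nA_n/\phi'$ are $1$ and $(-1)^{n-1}q^{K+1}$. We claim that
\begin{equation}\label{fusion}
F_\pm=(-\sigma)^Mw_0^{-1}(w_0w_n)^\Delta=(-\sigma)^Mt^{\pm\frac{K-1}2}w_0^{-1/K}.
\end{equation}
The oscillators $h^j_m$ cancel by (\ref{dual}) and the identity $[(K-\mu)m]_q+q^{\pm Km}[\mu m]_q=q^{\pm\mu m}[Km]_q$, and so do their zero modes. In (\ref{nb2}) only the exponential with $\hat u=\hat w$ survives, so the bosons $c^j$ cancel too. Together with the coefficient of the $q$-difference, the $j$-th pair of neighbours contributes $1/w_{j-1}$ for $j\leq M$ and $-\sigma/w_{j-1}$ for $j>M$. The currents contribute $(-\sigma)^{n-2}w_1\cdots w_{n-1}$. No phase arises beyond the one in $\phi$, for three reasons: $\Gamma$ commutes with $Y_1\cdots Y_{n-1}$, whose only $a$-charge is $\mp Q_a^1$; the factor $e^{\pm\pi\sqrt{-1}a_0}$ of each current commutes with the later currents; and the product of these factors is $1$. This proves (\ref{fusion}).

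With (\ref{phi}) we obtain
\[
A_nB_n\big|_{\eta=1}=(-\sigma)^M\omega\gamma\,t^{\frac{1-K}2},\qquad
B_nA_n\big|_{\xi=1}=-q^{K+1}(-\sigma)^M\omega\gamma\,t^{\frac{1-K}2}.
\]
By (\ref{norm}) and $2\rho_n=-K-1$, these are the relations with $j=k=n$.\QED

\medskip
For type II and $K=-1$ the zeros in (\ref{phi}) are cancelled by the denominators, while (\ref{fusion}) still holds. This is the pole mentioned in the Remark.

\section{Concluding remarks}\label{Sec:5}

The $R$-matrices are an output of the proof. Their eigenvalue $a(z)$ comes from one mode of (\ref{edge}), and the matrices $\bar R_{V^*V}$ and $\bar R_{VV^*}$ come from the condition $s_n=\xi s_0$. Neither the Yang-Baxter equation nor the generators $e_0,f_0$ are used. On the other hand, the Leibniz rule relies on the components being $q$-commutators with fixed operators $x_i$. We therefore make no claim about the elliptic algebra, which is one motivation for the method of \cite{Kojima}.

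\appendix
\section{Normal ordering rules}\label{App}

The contraction of two exponentials $U(u)$, $W(w)$ is the series in $w/u$ by which $U(u)W(w)$ differs from $\no{U(u)W(w)}$. In a normal ordered product all zero modes stand to the right of the operators $Q$. A product of several exponentials is its normal ordered product times all pairwise contractions. If $[h_m,h'_{-m}]=G_m[m]_q^2/m$, the contraction of $\no{e^{h(u;\alpha)}}$ and $\no{e^{h'(w;\beta)}}$ is
\[
u^{G_0}\exp\Bigl(-\sum_{m>0}\frac{G_m}{m}\bigl(q^{-\alpha-\beta}w/u\bigr)^m\Bigr).
\]
Here $G_m=[C_{ij}m]_q/[m]_q$ for $(h^i,h^j)$, and $G_m=\delta_{ij}$ for $(h^{*i},h^j)$ and $(c^i,c^j)$. For $(h^{*1},h^{*1})$, $(h^{*1},h^{*n-1})$, $(h^{*n-1},h^{*n-1})$ we have $G_m=[lm]_q/[Km]_q$ with $l=K-1,\,-1,\,-K-1$. All rules below are instances of this formula; compare \cite[Appendix A]{Kojima}.

An operator with a $q$-difference is a combination of two exponentials, and the rules apply to each of them. We write $\hat w$ for the argument of the boson $c^j$ concerned. It is $q^{\pm1}w$ inside a $q$-difference and $w$ otherwise.

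\medskip\noindent$\bullet$~{\it The chain.} For $M\geq2$ the factors $\Gamma^{\pm1}$ and $e^{\pm\pi\sqrt{-1}a_0^i}$ produce a relative sign between the two orders exactly for the pairs $Y_{j-1},Y_j$ $(j\leq M)$ and $Y_0,Y_M$. For $M=1$ these factors are absent. Up to a common constant, the contractions of $Y_{j-1}(u)Y_j(w)$ and $(-1)^{[Y_{j-1}][Y_j]}Y_j(w)Y_{j-1}(u)$ are
\begin{align}
\frac1{u-tw}\quad&\text{and}\quad\frac1{tu-w}&&(j\leq M),\label{nb1}\\
\frac{u-tw}{\hat u-\hat w}\quad&\text{and}\quad\frac{tu-w}{\hat u-\hat w}&&(j>M).\label{nb2}
\end{align}
In (\ref{nb2}), $(\hat u,\hat w)$ is $(q^{\pm1}u,w)$ in type I and $(u,q^{\pm1}w)$ in type II, so one of the two fractions is constant. These rules give (\ref{edge}). The contraction of $Y_i(u)Y_i(w)$ is
\begin{equation}\label{same}
-(u-w)(u-t^2w)\quad(0<i<M),\qquad\hat u-\hat w\quad(i=M),\qquad\frac{\hat u-\hat w}{u-t^2w}\quad(M<i<n),
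\end{equation}
where the hats refer to the $q$-difference if there is one. For $|i-j|\geq2$ and $\{i,j\}\neq\{0,n\}$, the contraction of $Y_i$ and $Y_j$ is constant and $[Y_i(u),Y_j(w)]=0$.

\medskip\noindent$\bullet$~{\it Extremal components and currents of the other type.} For all $i$,
\begin{equation}\label{cross}
[e_i,\Phi_1^*]=[e_i,\Phi_n]=[f_i,\Psi_1]=[f_i,\Psi_n^*]=0 .
\end{equation}
The signs are as above, and only the adjacent current has to be examined. For $\Phi_1^*$ and $\Psi_1$ its contraction is a multiple of $u-w$, and for $\Phi_n$ it is constant. For $\Psi_n^*$ both orders give the same multiple of
\[
\sum_{\varepsilon,\varepsilon'=\pm1}\varepsilon\varepsilon'\,\frac{q^\varepsilon u-q^{\varepsilon'}w}{u-w}\,
\no{e^{-c^N(q^\varepsilon u)-c^N(q^{\varepsilon'}w)}},
\]
which has no pole at $u=w$.

\medskip\noindent$\bullet$~{\it Two extremal components.} Put $E_l(u,w)=u^{l/K}\{q^{K-l}w/u\}/\{q^{K+l}w/u\}$. Within one type, with arguments $u$ on the left and $w$ on the right, the contractions are
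\begin{equation}\label{ext1}
\begin{gathered}
Y_0Y_0:\ \omega^{-1}E_{K-1}(u,tw),\qquad Y_nY_n:\ \omega^{-1}(\hat u-\hat w)E_{-K-1}(u,tw),\\
Y_0Y_n,\ Y_nY_0:\ \omega E_1(u,tw).
\end{gathered}
\end{equation}
Dividing the two orders and using (\ref{brace}), we get (\ref{ratio}) and, with $z=\bar u/\bar v$,
\begin{equation}\label{ex1}
\kappa(z)\,Y_0(v)Y_0(u)=Y_0(u)Y_0(v),\qquad\kappa(z)\,Y_n(v)Y_n(u)=a(z)\,Y_n(u)Y_n(v).
\end{equation}
If the two factors are of different types, in either order, the contractions are
\begin{equation}\label{ext2}
Y_0Y_0:\ \omega E_{1-K}(u,w),\qquad Y_nY_n:\ \frac{\omega E_{K+1}(u,w)}{\hat u-\hat w},\qquad
Y_0Y_n,\ Y_nY_0:\ \omega^{-1}E_{-1}(u,w).
\end{equation}
For $\Psi_1\Phi_n$, $\Psi_n^*\Phi_1^*$, $\Psi_1\Phi_1^*$, $\Psi_n^*\Phi_n$ with arguments $z_1,z_2$, the quotients of the two orders are therefore $\chi(z)$, $\chi(z)$, $-\chi(1/z)$, $\chi(p/z)$, where $z=z_1/z_2$. These are the extremal cases of (\ref{c7}).

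\end{document}
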